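# Metric spectral triples on crossed products and exactness of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hawkins, Skalski, White and Zacharias proved that their spectral triple on a crossed product by an equicontinuous action of ℤ or ℤ^d induces the weak-* topology on the state space. We show that a countable group has a length function for which this theorem holds if and only if the group is exact. The length function can be taken within an arbitrarily slowly growing error of any prescribed one, and in general the error cannot be bounded. We also characterise the functions for which the theorem holds. For commutative coefficients we prove it for every group whose own triple is metric.

## 1. Introduction

### Setting

Let Γ be a countably infinite discrete group. Call $l:\Gamma\to\mathbb Z$ *admissible* if it is a proper translation bounded function in the sense of [HSWZ]. That is, $l$ vanishes exactly at $e$, has finite level sets, and satisfies $\sup_s|l(gs)-l(s)|<\infty$ for every $g$. A *length function* is an admissible function that is nonnegative, symmetric and subadditive. Every countable group has one.

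Spectral triples $(\mathcal A,H,D_A)$ on a separable unital C\*-algebra $A$ are assumed unital and faithful. A triple is *metric* if
$$d(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:a\in\mathcal A,\ \|[D_A,a]\|\le1\}$$
induces the weak-* topology on the state space. A *metric Γ-system* is a metric triple together with an action $\alpha$ of Γ on $A$ that preserves $\mathcal A$ and satisfies $\sup_g\|[D_A,\alpha_g(a)]\|<\infty$ for all $a\in\mathcal A$.

Let $M_l$ be multiplication by $l$ on $\ell^2\Gamma$. By [HSWZ, Theorem 2.7], the operator
$$D=\begin{pmatrix}0&D_A\otimes1-i\otimes M_l\\ D_A\otimes1+i\otimes M_l&0\end{pmatrix}$$
defines a spectral triple on $C_c(\Gamma,\mathcal A)\subset A\rtimes_r\Gamma$. We call it the *crossed product triple*, and we call $(\mathbb C\Gamma,\ell^2\Gamma,M_l)$ the *group triple*.

Say that $l$ is **universal** if the crossed product triple is metric for every metric Γ-system.

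### Previous results

The main theorem of [HSWZ], which builds on [BMR], says that the identity function on ℤ is universal. An iteration handles ℤ^d. The case of other groups, in particular hyperbolic groups, was left open there.

Klisse [K1] treated virtually abelian groups. The strongest general result I know is due to Austad, Kaad and Kyed [AKK]: *if Γ is amenable and the group triple is metric, then $l$ is universal*. They also allow matrix-valued $l$. By Christ and Rieffel [CR], this covers word lengths on groups of polynomial growth.

The group triple is also metric for word lengths on hyperbolic groups [OR], and for certain other lengths on these groups [Au]. It is not metric for word lengths on $(\mathbb Z/2)\wr\mathbb F_d$, $d\ge2$, as shown by Klisse [K2], who asks whether an amenable counterexample exists.

For trivial actions, Kaad [Ka] and Austad and Kyed [AK] obtain product theorems using a matricial strengthening of the metric property. It is shown in [AK] that the standard word length on $\mathbb F_2$ lacks this stronger property.

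To my knowledge, no non-amenable group was known to have a universal function, nor was it known that every amenable group has one.

### New results

**Theorem A.** *Γ has a universal admissible function if and only if Γ is exact.*

*More precisely, let Γ be exact, let $l_0$ be admissible, and let $\omega:\Gamma\to[3,\infty)$ tend to infinity. Then there is a universal $l$ with*
$$\operatorname{sgn}l=\operatorname{sgn}l_0,\qquad |l_0|\le|l|\le|l_0|+\omega .$$
*If $l_0$ is a length function, then so is $l$.*

Exact groups include all amenable, hyperbolic and linear groups, as well as Klisse's wreath products. Taking $A=\mathbb C$ shows that every countable exact group has a length function whose group triple is metric. Passing from $l_0$ to $l$ preserves summability and the K-homology class of the group triple.

To describe all universal functions, we need some notation. For a matrix $T=(T_{s,t})_{s,t\in\Gamma}$ and $f:\Gamma\to\mathbb R$, let $[f,T]$ be the matrix with entries $(f(s)-f(t))T_{s,t}$. Put
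$$l^k(s)=l(sk),\qquad \Lambda(T)=\sup_{k\in\Gamma}\|[l^k,T]\|,\qquad \|T\|_{\max}=\sup_{s,t}\|T_{s,t}\|.$$

**Theorem B.** *For admissible $l$ the following are equivalent.*

1. *$l$ is universal.*
2. *The crossed product triple is metric for the trivial action on every AF-algebra with a metric triple.*
3. *For every $\varepsilon>0$ there is $C$ such that all finitely supported scalar matrices $T$ satisfy*
$$\|T\|\le\varepsilon\Lambda(T)+C\|T\|_{\max}.\tag{Loc}$$

For many coefficient algebras there is no need to change $l$.

**Theorem C.** *Consider a metric Γ-system in which $A$ is commutative, or in which the triple on $A$ is a matrix spectral metric space in the sense of [Ka]. For every admissible $l$, the crossed product triple is metric if and only if the group triple is metric.*

By [OR], this applies to every word length on every hyperbolic group. The next theorem shows that the hypothesis on $A$ in Theorem C cannot be dropped, and that $\omega$ in Theorem A cannot be replaced by a constant.

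**Theorem D.**

*(a) If Γ is a non-elementary hyperbolic group, no admissible function at bounded distance from a word length is universal.*

*(b) The Baumslag–Solitar group $BS(1,2)$ has a word length such that no admissible function at bounded distance from it has a metric group triple.*

Part (a) settles the hyperbolic case left open in [HSWZ]. Together with Theorem B and [OR], it shows that an external product of two metric triples need not be metric.

Part (b) answers Klisse's question about amenable groups. Theorems C and D(b) also address the question in [HSWZ, §3.4] about generalised Bunce–Deddens algebras. Those triples are metric exactly when the group triple is, and this can fail, since $BS(1,2)$ is amenable and residually finite.

## 2. Ghost sequences

We use Rieffel's criterion in the form of [OR, Proposition 1.3]: a triple with commutator seminorm $L$ is metric if and only if $\{x:L(x)\le1,\ \sigma(x)=0\}$ is totally bounded for one, equivalently every, state $\sigma$. In that case every set bounded in both norm and $L$ is totally bounded.

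The norm of a matrix $T$ over Γ is the supremum of the norms of its finite compressions $1_FT1_F$. Compression increases neither $\Lambda$ nor $\|\cdot\|_{\max}$.

Fix a metric Γ-system. An element $x=\sum x_g\lambda_g\in C_c(\Gamma,\mathcal A)$ acts on $H\otimes\ell^2\Gamma$ with matrix $x_{s,t}=\alpha_{s^{-1}}(x_{st^{-1}})$. Put
$$L(x)=\|[D,x\oplus x]\|,\qquad L_1(x)=\|[D_A\otimes1,x]\|,\qquad L_2(x)=\|[l,x]\|.$$
Adding and subtracting the two corners of $[D,x\oplus x]$ gives
$$\max(L_1,L_2)\le L\le L_1+L_2.$$
The $(e,g^{-1})$ entry of $[D_A\otimes 1,x]$ and the $(g,e)$ entry of $[l,x]$ give
$$\|[D_A,x_g]\|\le L_1(x),\qquad |l(g)|\,\|x_g\|\le L_2(x).\tag{1}$$
Moreover $[l^k,x]_{s,t}=\alpha_k([l,x]_{sk,tk})$. Since automorphisms are completely isometric,
$$\Lambda(x)=L_2(x).\tag{2}$$

Call $(x^{(n)})$ a *ghost sequence* if $\sup_nL(x^{(n)})<\infty$ and $\|x^{(n)}_g\|\to0$ for every $g$. By (1) and properness of $l$, a ghost sequence satisfies $\|x^{(n)}\|_{\max}\to0$.

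**Lemma 1.** *The crossed product triple is metric if and only if every ghost sequence tends to zero in norm.*

*Proof.* Fix a state $\varphi$ on $A$. Put $\sigma(x)=\varphi(x_e)$ and $\mathcal E=\{x:L(x)\le1,\ \sigma(x)=0\}$.

Suppose $\mathcal E$ is totally bounded. For a ghost sequence, $\sigma(x^{(n)})\to0$ and $x^{(n)}-\sigma(x^{(n)})1$ lies in a fixed multiple of $\mathcal E$. So the sequence is relatively compact in $A\rtimes_r\Gamma$. All Fourier coefficients of a cluster point vanish, so the only cluster point is $0$.

Conversely, suppose ghost sequences tend to zero, and take a sequence in $\mathcal E$. By (1) and the metric property of $A$, each Fourier coefficient ranges over a totally bounded set. Pass to a subsequence $(x^{(n)})$ along which every coefficient converges. Whenever $m_j,n_j\to\infty$, the differences $x^{(m_j)}-x^{(n_j)}$ form a ghost sequence. Hence the subsequence is Cauchy, and $\mathcal E$ is totally bounded. ∎

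Taking $A=H=\mathbb C$ and $D_A=0$, the lemma also applies to the group triple. For any system, $L$ restricts on $\mathbb C\Gamma$ to the seminorm of the group triple. Consequently, **if some crossed product triple is metric, then so is the group triple.**

## 3. Proof of Theorem B

The implication 1⇒2 is trivial.

### 3⇒1

First, (Loc) extends with the same constants to matrices with entries in $B(H)$. Let $T$ be such a matrix, supported on $F\times F$ with $F$ finite, and let $\xi,\eta\in\ell^2(F,H)$ be unit vectors. Choose unit vectors $u_s,v_s\in H$ with $\xi(s)\in\mathbb Cu_s$ and $\eta(s)\in\mathbb Cv_s$. Define isometries by $U\delta_s=u_s\otimes\delta_s$ and $V\delta_s=v_s\otimes\delta_s$.

The scalar matrix $T'=V^*TU$ satisfies $[f,T']=V^*[f,T]U$ for every $f$. Thus
$$|\langle T\xi,\eta\rangle|\le\|T'\|,\qquad\Lambda(T')\le\Lambda(T),\qquad\|T'\|_{\max}\le\|T\|_{\max},$$
which proves the extension.

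Applying it to finite compressions of $x$ and using (2), we get
$$\|x\|\le\varepsilon L_2(x)+C\|x\|_{\max}.$$
Since $\varepsilon$ is arbitrary, ghost sequences tend to zero. Lemma 1 applies.

### 2⇒3

Assume condition 2. Then the group triple is metric. Suppose that (Loc) fails. Then there are a constant $c$ and matrices $T_n$, supported on finite sets $F_n\times F_n$, with
$$\|T_n\|=1,\qquad\Lambda(T_n)\le c,\qquad\|T_n\|_{\max}\to0.$$

For finite $F\subset\Gamma$ and $T\in B(\ell^2F)$, define
$$\widehat T=\sum_{s,t\in F}T_{s,t}\,e_{s,t}\otimes\lambda_{st^{-1}}=W(T\otimes1)W^*,\qquad W=\sum_{s\in F} e_{s,s}\otimes\lambda_s .$$
The map $T\mapsto\widehat T$ is an isometric \*-homomorphism. The operator $W^*(1\otimes M_l)W$ multiplies $\delta_s\otimes\delta_k$ by $l(sk)$. Also, the coefficient $\widehat T_g=\sum_tT_{gt,t}e_{gt,t}$ has at most one nonzero entry in each row and column. Hence
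$$\|[1\otimes M_l,\widehat T]\|=\Lambda(T),\qquad\|\widehat T_g\|\le\|T\|_{\max}.\tag{3}$$

Regard $\xi\in\ell^2F_n$ as an operator $\mathbb C\to\ell^2F_n$. We claim that the positive numbers
$$\eta_n=\sup_{\|\xi\|=1}\max\big\{\|\widehat T_n(\xi\otimes1)\|,\ \|\widehat T_n^{\,*}(\xi\otimes1)\|\big\}$$
tend to zero.

Column $t$ of $[l^{t^{-1}},T_n]$ has entries $l(st^{-1})(T_n)_{s,t}$. So for every $R>0$,
$$\|T_n\delta_t\|^2\le\#\{g:|l(g)|\le R\}\,\|T_n\|_{\max}^2+c^2/R^2 .$$
It follows that $S_n=T_n^*T_n$ satisfies $\|S_n\|_{\max}\to0$. The Leibniz rule gives $\Lambda(S_n)\le2c$. By (3), for any unit vectors $\xi_n$ the elements $(\xi_n\otimes1)^*\widehat S_n(\xi_n\otimes1)$ form a ghost sequence in $\mathbb C\Gamma$. Their norms are $\|\widehat T_n(\xi_n\otimes1)\|^2$, and these tend to zero by Lemma 1. The same argument applies to $T_n^*$, which proves the claim.

We now build a coefficient algebra contradicting condition 2. Let $A$ be the unitisation of the $c_0$-sum $\bigoplus_nB(\ell^2F_n)$. This is an AF-algebra. Write its elements as $a=z1+(b_n)_n$, and let $\mathcal A$ consist of those with $b_n=0$ eventually.

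Choose a finite $\frac12$-net $X_n$ in the unit sphere of $\ell^2F_n$, and put
$$H=\bigoplus_n\bigoplus_{\xi\in X_n}(\ell^2F_n\oplus\mathbb C).$$
On the summand indexed by $(n,\xi)$, let $a$ act as $(z+b_n)\oplus z$, and set
$$D_A=n+\eta_n^{-1}\begin{pmatrix}1&\xi\\ \xi^*&1\end{pmatrix},\qquad\text{so that}\qquad[D_A,a]=\eta_n^{-1}\begin{pmatrix}0&-b_n\xi\\ \xi^*b_n&0\end{pmatrix}.$$
On this summand $D_A\ge n$, so $D_A$ has compact resolvent and we have a spectral triple. If $\|[D_A,a]\|\le1$, then $\|b_n\|\le2\eta_n$ for every $n$. Since $\eta_n\to0$, Rieffel's criterion with the state $a\mapsto z$ shows that the triple is metric.

Give $A$ the trivial action and view $\widehat T_n$ in $C_c(\Gamma,\mathcal A)$. The commutator formula and the definition of $\eta_n$ give $L_1(\widehat T_n)\le1$. With (3), this makes $(\widehat T_n)$ a ghost sequence of elements of norm one. By Lemma 1, this contradicts condition 2. ∎

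## 4. Proof of Theorem A

A countable group is exact if and only if it has Yu's property A (Higson–Roe, Guentner–Kaminker, Ozawa; see [BO, Chapter 5]). We use the right-invariant form:

> For every finite $E\subset\Gamma$ and $\theta>0$ there are a finite $Q\subset\Gamma$ and nonempty finite sets $Y_s\subset Qs\times\mathbb N$ such that $|Y_s\triangle Y_{gs}|\le\theta|Y_s\cap Y_{gs}|$ for all $s\in\Gamma$ and $g\in E$.

The idea is to modify $l_0$ far from the identity so that differences of its right translates distinguish any two distant finite sets.

Call $l$ *separating* if for every integer $m\ge1$ there is a finite set $E_m\ni e$ with the following property. Whenever $P,P'\subset\Gamma$ are finite and $P'P^{-1}\cap E_m=\emptyset$, there are $k,k'\in\Gamma$ such that
$$l^k-l^{k'}=\text{constant}\pm m1_P\quad\text{on }P\cup P'.$$
Compressing $[l^k-l^{k'},T]$ then gives
$$\|1_{P'}T1_P\|\le\frac2m\Lambda(T).\tag{4}$$

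### 4.1 Separating functions on exact groups

**Lemma 2.** *If Γ is exact and $l$ is separating, then (Loc) holds.*

The proof is a form of metric sparsification [CTWY]. Compare the use of property A for quasi-local operators in [ŠZ]. The random ordering is Broder's min-hash device.

*Proof.* Fix $m$. Apply property A with $E=E_m$ and $\theta=1/(16|E|)$. Let $T$ be supported on $F\times F$ with $F$ finite, and choose unit vectors $\xi,\eta\in\ell^2F$ with $\langle T\xi,\eta\rangle=\|T\|$.

Order the finite set $\bigcup_{s\in EF}Y_s$ uniformly at random, and let $c(s)$ be the first element of $Y_s$. For $s\in F$ and $g\in E$,
$$\mathbb P\big(c(s)\ne c(gs)\big)=\frac{|Y_s\triangle Y_{gs}|}{|Y_s\cup Y_{gs}|}\le\theta .$$
Put $\Omega=\{s\in F:c(gs)=c(s)\text{ for all }g\in E\}$. Each $s\in F$ lies outside $\Omega$ with probability at most $1/16$. So we can fix an ordering for which
$$\|1_{F\setminus\Omega}\xi\|^2+\|1_{F\setminus\Omega}\eta\|^2\le\tfrac18 .$$
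The two norms then have sum at most $\frac12$, and therefore $\|1_\Omega T1_\Omega\|\ge\frac12\|T\|$.

Partition $\Omega$ into sets $\Omega_i$ according to the value of $c$. If $c(s)=(z,j)$, then $s\in Q^{-1}z$. Hence $|\Omega_i|\le|Q|$, and
$$\Big\|\sum_i1_{\Omega_i}T1_{\Omega_i}\Big\|\le|Q|\,\|T\|_{\max}.$$

If $s$ and $t$ lie in different pieces, then $ts^{-1}\notin E$ by the definition of $\Omega$. Let $P$ be a random union of pieces, each included independently with probability $\frac12$. By (4),
$$\Big\|\sum_{i\ne j}1_{\Omega_i}T1_{\Omega_j}\Big\|=4\,\big\|\mathbb E\,[1_{\Omega\setminus P}T1_P]\big\|\le\frac8m\Lambda(T).$$
Altogether
$$\|T\|\le\frac{16}m\Lambda(T)+2|Q|\,\|T\|_{\max},$$
where $Q$ depends on $m$ but not on $T$. ∎

### 4.2 Construction of separating functions

This part does not use exactness.

**Lemma 3.** *Let $l_0$ be admissible and let $\omega:\Gamma\to[3,\infty)$ tend to infinity. There is a separating admissible $l$ with $\operatorname{sgn}l=\operatorname{sgn}l_0$ and $|l_0|\le|l|\le|l_0|+\omega$. It is a length function if $l_0$ is.*

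*Proof.* **Step 1: an auxiliary length and pseudometric.** Choose finite symmetric sets $\{e\}=B_0\subset B_1\subset\cdots$ with
$$B_rB_r\subset B_{r+1},\qquad\{g:\omega(g)<2r+3\}\subset B_r .$$
They exhaust Γ. Put $\beta(g)=\min\{r:g\in B_r\}$. Then
$$\beta(gh)\le\max\{\beta(g),\beta(h)\}+1,\qquad1+2\beta\le\omega.\tag{5}$$
In particular $\beta$ is a length function. Define
$$\rho_0(x,y)=\min\{\beta(g)+\beta(h):y=gxh\},\qquad\rho(x,y)=\min\{\rho_0(x,y),\rho_0(x,y^{-1})\}.$$
Then $\rho_0$ is a metric with finite balls, and inversion is an isometry for it. So $\rho$ is a pseudometric with finite balls, and
$$\rho(x,x^{-1})=0,\qquad \rho(x,gxh)\le\beta(g)+\beta(h).$$

**Step 2: right translates that keep distant points distant.** We find a sequence $k_n\to\infty$ and finite sets $E_m\ni e$ such that
$$ts^{-1}\notin E_m\ \Longrightarrow\ \rho(sk_n,tk_n)\ge m\ \text{ for all large }n.\tag{6}$$
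Here and below, how large $n$ must be may depend on $s$ and $t$.

Let $\Delta$ be the set of elements with finite conjugacy class, and put
$$U_r=\{k\notin B_r:\ khk^{-1}\notin B_r\text{ for all }h\in B_r\setminus\Delta\}.$$
These sets decrease. The complement of $U_r$ is a finite union of cosets of subgroups of infinite index, namely the trivial subgroup and centralisers of elements outside $\Delta$. By B. H. Neumann's lemma [N], such a union cannot be the whole group. So $U_r\neq\emptyset$.

Call a sequence $(k_n)$ *generic* if it eventually lies in every $U_r$. Equivalently, $k_n\to\infty$ and $k_nhk_n^{-1}\to\infty$ for every $h\notin\Delta$. If $(k_n)$ is generic, then so is $(tk_n)$ for every $t$.

We claim that there are a generic sequence and an integer $J\ge0$ such that, for all $s,t$,
$$\rho(sk_n,tk_n)\ge\rho_0(sk_n,tk_n)-J\quad\text{for all large }n.\tag{7}$$
There are two cases.

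- Suppose $\rho_0(k,k^{-1})$ is bounded by some $J$ on some $U_r$. Take any generic sequence. Eventually $\rho_0(tk_n,(tk_n)^{-1})\le J$, and (7) follows from the triangle inequality.
- Otherwise choose $k_n\in U_n$ with $\rho_0(k_n,k_n^{-1})\ge n$. Then $\rho_0(sk_n,(tk_n)^{-1})\ge n-\beta(s)-\beta(t)$, whereas $\rho_0(sk_n,tk_n)\le\beta(ts^{-1})$. So (7) holds with $J=0$.

Define the finite set
$$E_m=B_{m+J}\cdot\{zhz^{-1}:z\in\Gamma,\ h\in B_{m+J}\cap\Delta\}.$$
Suppose $\rho(sk_n,tk_n)<m$ for infinitely many $n$. By (7) there are fixed $g,h\in B_{m+J}$ with $tk_n=gsk_nh$ for infinitely many $n$. For those $n$, the element $k_nhk_n^{-1}=s^{-1}g^{-1}t$ is constant. Genericity forces $h\in\Delta$. Thus $ts^{-1}=g\,(sk_n)h(sk_n)^{-1}\in E_m$, which proves (6).

**Step 3: the perturbation.** Put $\tau=\operatorname{sgn}l_0$, with $\tau(e)=0$. For each $g$ we have $\tau(gs)=\tau(s)$ for all but finitely many $s$. Hence
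$$b=l_0+\tau\cdot(1+\beta)$$
is admissible. For each $s$, the integers $b(sk_n)-b(k_n)$ are therefore bounded. After passing to a diagonal subsequence, we may assume that for each $s$ they are eventually equal to some $u(s)$. We may also assume that $\tau(k_n)$ has a constant value $\tau_\infty=\pm1$.

Enumerate all triples $(m_i,P_i,P_i')$ in which $m_i\ge1$ is an integer and $P_i,P_i'$ are finite, possibly empty, sets with $P_i'P_i^{-1}\cap E_{m_i}=\emptyset$. Put $F_i=P_i\cup P_i'$. Inductively choose $\kappa_i$ far enough along the sequence $(k_n)$ that:

- (a) $\rho(P_i\kappa_i,P_i'\kappa_i)\ge m_i$;
- (b) $\rho(F_i\kappa_i,e)\ge m_i$, and $\rho(F_i\kappa_i,F_j\kappa_j)\ge m_i+m_j$ for $j<i$;
- (c) $b(s\kappa_i)=b(\kappa_i)+u(s)$ and $\tau(s\kappa_i)=\tau_\infty$ for $s\in F_i$.

Distances to the empty set are infinite. Condition (a) can be met by (6), and (b) because $\rho$-balls are finite. Condition (c) holds eventually by the choice of subsequence.

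Define
$$p(x)=\sup_i\max\{0,\ m_i-\rho(x,P_i\kappa_i)\}.$$
Each term is 1-Lipschitz for $\rho$ and vanishes at $e$. Thus $p$ is finite and integer-valued, with
$$0\le p\le\beta,\qquad p(x^{-1})=p(x),\qquad|p(gxh)-p(x)|\le\beta(g)+\beta(h).\tag{8}$$
By (a) and (b), $p=m_i$ on $P_i\kappa_i$ and $p=0$ on $P_i'\kappa_i$.

Put $\psi(e)=0$ and $\psi=1+\beta+p$ elsewhere, and set
$$l=l_0+\tau\psi=b+\tau p.$$
By (5) and (8), $l$ is admissible and has the required sign and size.

**Step 4: $l$ is separating.** By (c),
$$l(s\kappa_i)=b(\kappa_i)+u(s)+\tau_\infty m_i1_{P_i}(s)\qquad(s\in F_i).$$
If $(m,P,P')$ has index $i$, then $(m,\emptyset,P\cup P')$ also occurs in the list, say with index $i'$. On $P\cup P'$, the function $l^{\kappa_i}-l^{\kappa_{i'}}$ equals a constant plus $\tau_\infty m1_P$, as required.

**Step 5: length functions.** The function $\psi$ is symmetric. If $x,y\neq e$ and $\beta(x)\le\beta(y)$, then (5) and (8) give
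$$\psi(xy)\le1+(\beta(y)+1)+(p(y)+\beta(x))\le\psi(y)+\psi(x).$$
The case $\beta(x)\ge\beta(y)$ follows by taking inverses. So $\psi$ is a length function. If $l_0$ is a length function, then so is $l=l_0+\psi$. ∎

Lemmas 2 and 3, together with Theorem B, prove the existence part of Theorem A.

### 4.3 Exactness is necessary

Let Γ be non-exact and let $l$ be admissible. An operator $T$ on $\ell^2\Gamma$ has *finite propagation* if there is a finite set $E$ with $T_{s,t}=0$ whenever $st^{-1}\notin E$. The norm closure of these operators is the uniform Roe algebra. Its elements whose matrix entries vanish at infinity are called *ghosts*, and they form a closed ideal.

Roe and Willett [RW, Theorem 1.3] proved that every bounded geometry metric space without property A has a non-compact ghost. Apply this to Γ with a proper right-invariant metric. Multiplying the ghost by its adjoint and rescaling, we get a positive ghost $G$ of essential norm one.

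Choose a self-adjoint $T$ of finite propagation, with associated finite set $E$, such that $\|T-G\|<\frac14$. Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $0$ on $[-\frac14,\frac14]$ and to $1$ on $[\frac34,\frac54]$. Put $S=\chi(T)$. Modulo ghosts, $T$ has norm less than $\frac14$, so $S$ is a ghost. The essential spectrum of $T$ meets $[\frac34,\frac54]$, so $S$ has essential norm at least one.

Next we show that $\Lambda(S)<\infty$. Let $f=\max(-N,\min(l^k,N))$. Decomposing $T$ into its diagonals gives
$$\|[f,T]\|\le c:=\|T\|\sum_{g\in E}\sup_s|l(gs)-l(s)|,$$
independently of $k$ and $N$. Duhamel's formula gives $\|[f,e^{irT}]\|\le c|r|$. Writing $\chi(t)=\int\hat\chi(r)e^{irt}\,dr$, we obtain
$$\|[f,S]\|\le c\int|r\hat\chi(r)|\,dr.$$
On any finite set, $f=l^k$ for large $N$. So the same bound holds for $\Lambda(S)$.

The compression of $S$ to any cofinite set has norm at least one. Hence there are finite sets $F_n$, eventually disjoint from each finite set, with $\|1_{F_n}S1_{F_n}\|\ge\frac12$. These compressions have bounded $\Lambda$, and their entries tend to zero uniformly because $S$ is a ghost. So (Loc) fails, and $l$ is not universal by Theorem B. This completes the proof of Theorem A. ∎

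**Example.** The end of [HSWZ, §2] asks for universal functions on further groups, especially ones giving nontrivial classes in $K^1(C_r^*\Gamma)$. In $\mathbb F_2=\langle a,b\rangle$, let $N$ be the set of reduced words whose last letter is $a$. Put $l_0(g)=|g|$ on $N$ and $l_0(g)=-|g|$ elsewhere. This is admissible, because left multiplication by a fixed element changes the last letter of only finitely many words. Theorem A gives a universal $l$ that is positive exactly on $N$. Since $aN=N\setminus\{a\}$, the compression of $\lambda_a$ to $\ell^2N$ has index $-1$. So the K-homology class of $M_l$ is nonzero.

## 5. Proof of Theorem C

Necessity was noted after Lemma 1. We prove sufficiency.

For a matrix $y$ over $A$ and $\varphi\in A^*$, let $\varphi(y)$ be the scalar matrix obtained by applying $\varphi$ entrywise. Then $\|\varphi(y)\|\le\|\varphi\|\,\|y\|$. For states $\varphi,\psi$ and $y\in M_n(\mathcal A)$,
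$$\|\varphi(y)-\psi(y)\|\le d(\varphi,\psi)\,\|[D_A\otimes1,y]\|.\tag{9}$$
To see this, apply the definition of $d$ to $\sum_{i,j}\bar\eta_iy_{ij}\xi_j$ for unit vectors $\xi,\eta\in\mathbb C^n$.

We use the hypothesis on $A$ only through the following property. For every $\varepsilon>0$ there are finitely many states $\varphi_i$ and a constant $C$ such that
$$\|y\|\le\varepsilon\|[D_A\otimes1,y]\|+C\max_i\|\varphi_i(y)\|\qquad(n\ge1,\ y\in M_n(\mathcal A)).\tag{10}$$

If $A=C(X)$, then (10) follows from (9) by taking a finite $\varepsilon$-net of point evaluations.

For a matrix spectral metric space, the definition (see [AK, Definition 2.1]) provides a complete isometry $\iota$ and a finite-rank unital completely positive map $\Phi$ with
$$\|\iota(y)-\Phi(y)\|\le\varepsilon\|[D_A\otimes1,y]\|$$
at every matrix level. Expand $\Phi$ in a basis of its range, and write each coordinate functional as a linear combination of states. This gives (10).

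Now assume the group triple is metric, and let $(x^{(n)})$ be a ghost sequence, viewed as a sequence of matrices over Γ. By finite compression, (9) and (10) apply to these matrices. By (10) and Lemma 1, it suffices to prove
$$\|\varphi(x^{(n)})\|\to0\tag{11}$$
for every state $\varphi$. By (9), it suffices to do so for a weak-* dense set of states.

**States whose orbits have finite-dimensional span are dense.** The Γ-orbit of each $a\in\mathcal A$ is bounded in norm and in the commutator seminorm, so it is totally bounded. By density, the same holds for every $a\in A$. By the Arzelà–Ascoli theorem, the point-norm closure $K$ of $\alpha(\Gamma)$ in $\operatorname{Aut}A$ is a compact group.

By the Peter–Weyl theorem, the point mass at the identity of $K$ is a weak limit of probability measures $v(\gamma)\,d\gamma$ for which the translates of $v$ span a finite-dimensional space. (Take normalised squared moduli of matrix coefficients of finite-dimensional representations.) The corresponding states $\int_Kv(\gamma)\,\varphi\circ\gamma\,d\gamma$ converge weak-* to $\varphi$, and the Γ-orbit of each has finite-dimensional span.

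**Proof of (11) on a finite-dimensional invariant subspace of $A^*$.** Let $\psi_1,\dots,\psi_r$ be a basis of such a subspace, and define functions $u_{ij}$ on Γ by
$$\psi_i\circ\alpha_{s^{-1}}=\sum_ju_{ij}(s)\psi_j .$$
They are bounded, since Γ acts isometrically on $A^*$. We also have $\psi_i=\sum_ju_{ij}(s^{-1})\,\psi_j\circ\alpha_{s^{-1}}$.

Put $y_i^{(n)}=\sum_g\psi_i(x_g^{(n)})\lambda_g\in\mathbb C\Gamma$ and $\check u_{ij}(s)=u_{ij}(s^{-1})$. Comparing matrix entries gives
$$\psi_i(x^{(n)})=\sum_jM_{u_{ij}}\,y_j^{(n)},\qquad y_i^{(n)}=\sum_jM_{\check u_{ij}}\,\psi_j(x^{(n)}).$$
Multiplication operators commute with $M_l$, and $\|[l,\psi_j(x)]\|\le\|\psi_j\|L_2(x)$. So the second identity bounds $\|[l,y_i^{(n)}]\|$ uniformly in $n$. Thus $(y_i^{(n)})_n$ is a ghost sequence in $\mathbb C\Gamma$, and it tends to zero by Lemma 1. The first identity now gives (11) for each $\psi_i$, and hence on their span. ∎

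## 6. Proof of Theorem D

Write $\operatorname{Var}_Ff$ for the variance of $f$ under the uniform probability measure on a finite set $F$. A uniform bound on variances survives uniformly bounded perturbations of the functions.

### (a) Hyperbolic groups

We use the sphere projections that Austad and Kyed [AK] used for $\mathbb F_2$.

Give Γ the word metric $|st^{-1}|$. Let $\mathcal B_n$ and $\Sigma_n$ be the ball and sphere of radius $n$ about $e$. Choose an integer $\delta$ such that geodesic triangles are $\delta$-thin, in the tripod sense. Since Γ is non-amenable, there is $q<1$ with $|\mathcal B_{n-1}|\le q|\mathcal B_n|$ for all $n\geq 1$. In particular $|\Sigma_n|\ge(1-q)|\mathcal B_n|$.

Fix $k$ and put $y=k^{-1}$. For $s\in\Sigma_n$,
$$|sk|=n+|y|-2(s\,|\,y),$$
where $(s\,|\,y)\geq0$ is the Gromov product at $e$.

Fix a geodesic $[e,y]$. Suppose $(s\,|\,y)\ge r$ for an integer $r\geq 0$. Then $r\le n$, and the points at distance $r$ from $e$ on $[e,s]$ and on $[e,y]$ are within $\delta$ of each other. There are therefore at most $|\mathcal B_\delta||\mathcal B_{n-r}|$ such $s$. Their proportion in $\Sigma_n$ is at most $|\mathcal B_\delta|q^r/(1-q)$.

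If $l$ is at bounded distance from the word length, this exponential tail bound gives
$$\sup_{n,k}\operatorname{Var}_{\Sigma_n}l^k<\infty .$$

Let $T_n$ be the projection onto the constant functions in $\ell^2\Sigma_n$. For real $f$,
$$\|[f,T_n]\|^2=\|(1-T_n)M_fT_n\|^2=\operatorname{Var}_{\Sigma_n}f.$$
So $\Lambda(T_n)$ is bounded, while $\|T_n\|=1$ and $\|T_n\|_{\max}=|\Sigma_n|^{-1}\to0$. Thus (Loc) fails, and Theorem B applies. ∎

### (b) The group $BS(1,2)$

Write $\Gamma=\mathbb Z[\frac12]\rtimes\mathbb Z$, with product $(x,h)(x',h')=(x+2^hx',h+h')$. Use the generators $(c,1)^{\pm1}$ for $c\in\{-1,0,1\}$.

A word representing $(x,h)$ is a nearest-neighbour walk in ℤ from $0$ to $h$. Each crossing of an edge $[i,i+1]$ contributes a freely chosen element of $\{-2^i,0,2^i\}$ to $x$.

Let $p$ be the largest integer $\le\min(0,h)$ with $x\in2^p\mathbb Z$. Let $q$ be the least integer $\ge\max(0,h)$ with $|x|<2^q$. We claim that
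$$2(q-p)-|h|-4\le|(x,h)|\le2(q-p)-|h|.\tag{12}$$

For the upper bound, take a shortest walk from $0$ to $h$ covering $[p,q]$, and use the binary expansion of $|x|$.

For the lower bound, consider a word whose walk has range $[p',q']$. It crosses each edge between $0$ and $h$ at least once, and every other edge in its range at least twice. Its length is therefore $2(q'-p')-|h|+r$, where $r\ge0$ counts the remaining crossings. Since $x\in2^{p'}\mathbb Z$, we have $p'\le p$. Also
$$|x|<(2+r/2)\,2^{q'}\le2^{q'+1+r/2},$$
so $q\le q'+2+r/2$. This proves (12).

Let $l$ be admissible and at bounded distance from this word length. Put $a=(1,0)$, fix $k=(x,h)$, and set $M=2^{\max(0,h)}$. Then $a^jk=(x+j,h)$, and its value of $p$ is independent of $j\in\mathbb Z$. By (12),
$$w_k(j):=l(a^jk)=c_k+2\log_2\max(M,|x+j|)+O(1),$$
where $c_k$ is independent of $j$ and the error is uniform in $j$ and $k$.

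Let $I$ be a finite interval of integers, and put $R=\max_{j\in I}\max(M,|x+j|)$. Let $r\ge1$, and suppose some $j\in I$ satisfies $\max(M,|x+j|)\le2^{-r}R$. Then $M<R$, so $R=|x+j'|$ for some $j'\in I$. Hence $R\le R/2+|I|$, that is, $R\le2|I|$. Also $2^{-r}R\ge M\geq1$. The number of such $j$ is thus at most
$$2\cdot2^{-r}R+1\le3\cdot2^{-r}R\le6\cdot2^{-r}|I|.$$
This exponential tail bound gives a constant $V$ with $\operatorname{Var}_Iw_k\le V$ for all $k$ and all finite intervals $I$.

Finally, consider
$$y_n=\frac1n\sum_{j=0}^{n-1}\lambda_{a^j}.$$
It has norm one in $C_r^*\langle a\rangle=C(\mathbb T)$, and its coefficients tend to zero. The commutator $[l,y_n]$ is a direct sum over the cosets $\langle a\rangle k$. On such a coset its $(i,j)$ entry is $(w_k(i)-w_k(j))/n$ if $0\le i-j<n$, and zero otherwise.

Partition ℤ into intervals of length $n$. The matrix then has two nonzero block diagonals. Each nonzero block lies in $I\times I$ for an interval $I$ of length $2n$, so its squared Hilbert–Schmidt norm is at most
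$$n^{-2}\sum_{i,j\in I}(w_k(i)-w_k(j))^2=8\operatorname{Var}_Iw_k\le8V.$$
Therefore $\|[l,y_n]\|\le2\sqrt{8V}$. So $(y_n)$ is a ghost sequence of elements of norm one, and the group triple is not metric by Lemma 1. ∎

These results leave open whether some group of superpolynomial growth has a universal *word* length.

## References

- [Au] A. Austad, *Compact quantum metric spaces from weakly geodesic length functions on hyperbolic groups*, arXiv:2608.28303.
- [AKK] A. Austad, J. Kaad, D. Kyed, *Quantum metrics on crossed products with groups of polynomial growth*, Trans. Amer. Math. Soc. 378 (2025), 1939–1973.
- [AK] A. Austad, D. Kyed, *Cartesian products of groups as quantum metric spaces*, arXiv:2611.18178.
- [BMR] J. Bellissard, M. Marcolli, K. Reihani, *Dynamical systems on spectral metric spaces*, arXiv:1008.4617.
- [BO] N. Brown, N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, Amer. Math. Soc., 2008.
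- [CTWY] X. Chen, R. Tessera, X. Wang, G. Yu, *Metric sparsification and operator norm localization*, Adv. Math. 218 (2008).
- [CR] M. Christ, M. Rieffel, *Nilpotent group C\*-algebras as compact quantum metric spaces*, Canad. Math. Bull. 60 (2017), 77–94.
- [HSWZ] A. Hawkins, A. Skalski, S. White, J. Zacharias, *On spectral triples on crossed products arising from equicontinuous actions*, Math. Scand. 113 (2013), 262–291.
- [Ka] J. Kaad, *External products of spectral metric spaces*, arXiv:2304.03979.
- [K1] M. Klisse, *Crossed products as compact quantum metric spaces*, Canad. J. Math. 78 (2026), 245–275.
- [K2] M. Klisse, *Word-length spectral triples of $(\mathbb Z/2\mathbb Z)\wr\mathbb F_d$ are not metric*, arXiv:2608.12080.
- [N] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954), 236–248.
- [OR] N. Ozawa, M. Rieffel, *Hyperbolic group C\*-algebras and free-product C\*-algebras as compact quantum metric spaces*, Canad. J. Math. 57 (2005), 1056–1079.
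- [RW] J. Roe, R. Willett, *Ghostbusting and property A*, J. Funct. Anal. 266 (2014), 1674–1684.
- [ŠZ] J. Špakula, J. Zhang, *Quasi-locality and property A*, J. Funct. Anal. 278 (2020).
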